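# A short proof of the high-SNR sum capacity of the Gaussian broadcast channel with feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gastpar, Lapidoth, Steinberg and Wigger determined the sum capacity of the two-receiver Gaussian broadcast channel with feedback, up to $o(1)$ at high power, for all noise variances and correlations. We give a short elementary proof. We split the noise into a common part and a differential part, treat the messages as the noise at time zero, and make each receiver's output power series vanish at one point. The code has one parameter and an explicit power formula, from which the theorem can be read off. As by-products, we determine the sum capacity to within $O(1/P)$ and extend the full-cooperation result to any number of receivers.

## 1. Introduction

### The theorem

Receiver $k\in\{1,2\}$ observes
$$Y_{k,t}=X_t+Z_{k,t},\qquad t=1,\dots,n .$$
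The pairs $(Z_{1,t},Z_{2,t})$ are i.i.d. centered Gaussian, with variances $\sigma_1^2,\sigma_2^2>0$ and correlation $\rho\in[-1,1]$. The messages $M_k\in\{1,\dots,\lfloor 2^{nR_k}\rfloor\}$ are uniform, and independent of each other and of the noise. The input $X_t$ is a function of the messages and of both receivers' past outputs, subject to $\frac1n\sum_t \mathbb E X_t^2\le P$.

The sum capacity $C(P)$ is the supremum of $R_1+R_2$ such that each receiver can recover its own message from its own outputs with error probability tending to zero. The channel is *physically degraded* if $\rho\in\{\sigma_1/\sigma_2,\ \sigma_2/\sigma_1\}$. Logarithms are to base 2.

**Theorem 1** ([1, Theorem 1]). *As $P\to\infty$,*
$$
C(P)=o(1)+\begin{cases}
\dfrac12\log\Big(1+\dfrac{P}{\min(\sigma_1^2,\sigma_2^2)}\Big)&\text{if the channel is physically degraded,}\\[3mm]
\dfrac12\log\dfrac{P(\sigma_1^2+\sigma_2^2-2\rho\sigma_1\sigma_2)}{\sigma_1^2\sigma_2^2(1-\rho^2)}&\text{if it is not, and }|\rho|<1,\\[3mm]
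\dfrac12\log\dfrac P{\sigma_1^2}+\dfrac12\log\dfrac P{\sigma_2^2}&\text{if it is not, and }|\rho|=1 .
\end{cases}
$$

### Previous proofs

The only proof of the full theorem that we know is the original one [1]. Its achievability part has four stages:

1. It builds an inner block code from two banded Toeplitz matrices and four beamforming vectors, which satisfy several orthogonality relations.
2. It applies capacity-achieving outer codes to the induced channel.
3. It lets the inner block length tend to infinity.
4. It tunes two parameters under a quartic power constraint, separately for $|\rho|<1$ and $|\rho|=1$.

For degraded channels it quotes the converse theorems of El Gamal [10] and Bergmans [12].

Other arguments cover special cases. Wigger and Gastpar [2] obtained prelog two for $\rho=-1$ by analyzing a fixed point of the Ozarow–Leung scheme [4]; see also [3]. Following Elia [5], Ardestanizadeh, Minero and Franceschetti [6] expressed the power of a control-theoretic code through a Riccati equation. They evaluated it for independent noises of equal variance and for certain singular covariances. For independent noises, Belhadj Amor, Steinberg and Wigger [7] found all rates achievable with linear feedback, by duality with the multiple-access channel.

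### What is new

Section 2 proves Theorem 1 in full without any of the four stages above, and without broadcast converse theorems, Riccati equations or duality. It uses Parseval's identity, Markov's inequality, and the capacity of the single-user Gaussian channel.

The simplifying step is to write $Z_k=W+c_kG$ with $W$ and $G$ independent, and to feed the two parts back through separate filters. Their power costs add, and sum rate $\log s$ costs
$$\operatorname{Var}(W)\,(s^2-1)+|c_1c_2|\,s .$$
The first term is the power needed when the receivers cooperate. The second is of lower order unless $W=0$, in which case the prelog doubles. Decoding rests on the single identity (4) below.

Several ingredients are borrowed. Message points are due to Schalkwijk and Kailath [8]. The description of their scheme by an all-pass filter appears in [5, 9], and one decoding point per receiver is used in [5, 6]. Cancelling fully correlated noise by resending its last sample, and then summing the outputs with geometric weights, is from [1].

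Section 3 proves two further results by the same method, which we have not found in the literature. It is not needed for Theorem 1.

## 2. Proof of Theorem 1

### Step 1. Split the noise

Let $d=\sqrt{\sigma_1^2+\sigma_2^2-2\rho\sigma_1\sigma_2}$ be the standard deviation of $Z_1-Z_2$. If $d>0$, put $G=(Z_1-Z_2)/d$ and $c_k=\mathbb E[Z_kG]$, so that
$$c_1=\sigma_1(\sigma_1-\rho\sigma_2)/d,\qquad c_2=\sigma_2(\rho\sigma_1-\sigma_2)/d,\qquad c_1-c_2=d .$$
Then $Z_1-c_1G=Z_2-c_2G$. Call this variable $W$. It is uncorrelated with $G$, so
$$Z_k=W+c_kG,\qquad W\sim\mathcal N(0,N)\ \text{ and }\ G\sim\mathcal N(0,1)\ \text{ independent},\tag{1}$$
where
$$N=\sigma_k^2-c_k^2=\frac{\sigma_1^2\sigma_2^2(1-\rho^2)}{\sigma_1^2+\sigma_2^2-2\rho\sigma_1\sigma_2}.\tag{2}$$
If $d=0$, then (1) holds with $W=Z_1$, $c_1=c_2=0$ and a dummy $G$.

Put $\tau=|c_1c_2|$. The channel is physically degraded exactly when $\tau=0$.

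### Step 2. The code

**Proposition.** *Suppose $\tau>0$. Let $q>\max(|c_1|,|c_2|)$ and $s=q^2/\tau$. If $P>N(s^2-1)+\tau s$, then $C(P)\ge\log s$.*

*Proof.* Put $a_k=c_k/q$, so that $0<|a_k|<1$ and $|a_1a_2|=1/s$. We achieve all positive rates $R_k<\log(1/|a_k|)$. Let
$$B(z)=\frac{(1-z/a_1)(1-z/a_2)}{(1-a_1z)(1-a_2z)}=1+\sum_{j\ge1}b_jz^j .$$
This function is analytic on the closed unit disk and vanishes at $a_1$ and $a_2$. On the unit circle $|a_k-z|=|1-a_kz|$, so $|B|=s$ there. By Parseval's identity, $\sum_{j\ge1}b_j^2=s^2-1$.

*Encoding.* Treat the message points $\theta_k=M_k2^{-nR_k}\in(0,1]$ as the noise at time zero. That is, define $W_0$ and $G_0$ by $W_0+c_kG_0=\theta_k$ for $k=1,2$. Since $c_1\ne c_2$, the solution exists and is bounded uniformly in $n$ and the messages. At time $t\ge1$ send
$$X_t=\sum_{j=1}^t b_jW_{t-j}-qG_{t-1}.\tag{3}$$
The transmitter can do this because feedback reveals the past noise samples.

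*Power.* The terms of (3) containing $W_0$ or $G_0$ have bounded total energy over all $t$. The other terms are centered, mutually independent, and independent of the messages. Since $q^2=\tau s$,
$$\frac1n\sum_{t=1}^n\mathbb EX_t^2\le N(s^2-1)+\tau s+O(1/n).$$
This is below $P$ for all large $n$. For the finitely many other $n$, send zero.

*Decoding.* For the analysis, let (3) run forever, and set $Y_{k,0}=\theta_k$. Write $Y_k(z)=\sum_{t\ge0}Y_{k,t}z^t$, and define $W(z)$ and $G(z)$ likewise. The coefficients have second moments bounded uniformly in $t$ and $n$, so these series almost surely converge absolutely for $|z|<1$. Adding (1) to (3) gives
$$\boxed{\,Y_k(z)=B(z)\,W(z)+(c_k-qz)\,G(z).\,}\tag{4}$$
Both terms vanish at $z=a_k$, so $\theta_k=-\sum_{t\ge1}Y_{k,t}a_k^t$.

Receiver $k$ computes the first $n$ terms of this series and rounds to the nearest message point. The omitted tail has expected absolute value $O(|a_k|^n)$, and the message points are $2^{-nR_k}$ apart. By Markov's inequality, the error probability is $O\big((2^{R_k}|a_k|)^n\big)\to0$. ∎

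### Step 3. Compare with the single-user bound

As in [1], the converse is a cut-set bound. We use Shannon's fact that feedback does not help a single receiver, in the following form.

Let a message $M$ of rate $R$, a side variable $S$, and i.i.d. noise $V_t\sim\mathcal N(0,v)$ with $v>0$ be mutually independent. Let $X_t$ be a function of $(M,S,V^{t-1})$ with average power at most $P$, and put $\tilde Y_t=X_t+V_t$. If $M$ can be decoded reliably from $(\tilde Y^n,S)$, then
$$nR-o(n)\le I(M;\tilde Y^n\mid S)=h(\tilde Y^n\mid S)-h(V^n)\le\frac n2\log\Big(1+\frac Pv\Big).\tag{5}$$
The three steps are Fano's inequality, the chain rule, and the Gaussian maximum-entropy bound [13].

If $N>0$, take $M=(M_1,M_2)$, $V=W$ and $S=G^n$. If $N=0$, each noise determines the other, so take $M=M_k$, $V=Z_k$, and let $S$ be the other message. We obtain
$$C(P)\le\tfrac12\log(1+P/N)\ \text{ if }N>0,\qquad R_k\le\tfrac12\log(1+P/\sigma_k^2)\ \text{ if }N=0.\tag{6}$$

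If $\tau=0$, then $N=\min(\sigma_1^2,\sigma_2^2)$, and an ordinary single-user code for the better receiver attains (6). This is the first case of the theorem.

If $\tau>0$, let $s$ be the positive root of $N(s^2-1)+\tau s=P-1$. It tends to infinity with $P$, so for large $P$ the Proposition applies with $q=\sqrt{\tau s}$ and gives $C(P)\ge\log s$.

- If $|\rho|<1$, then $N>0$ and $s\sim\sqrt{P/N}$. With (6), this gives $C(P)=\frac12\log(P/N)+o(1)$. By (2), this is the second case.
- If $|\rho|=1$, then $N=0$ and $|c_k|=\sigma_k$, so $s\sim P/(\sigma_1\sigma_2)$. With (6), this gives the third case.

This proves Theorem 1. ∎

**Remark.** The numerator of $B$ alone would also work, at an extra power cost of $O(s)$. With that choice, (3) becomes the two-tap noise filter of [1], whose tuned parameter $\delta$ is $-c_1/c_2$. So the splitting (1) also explains the constants in the original proof.

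## 3. Two by-products

### 3.1 The power formula is tight to an additive constant

**Theorem 2.** *For all $\sigma_1,\sigma_2>0$, $\rho\in[-1,1]$ and $P>0$, the number $s=2^{C(P)}$ satisfies*
$$P+N\ \le\ Ns^2+\tau s\ \le\ P+\tfrac12(\sigma_1^2+\sigma_2^2).\tag{7}$$
*Consequently,*
$$0\ \le\ C(P)-\log\frac{2P}{\tau+\sqrt{\tau^2+4NP}}\ \le\ \log\Big(1+\frac{\sigma_1^2+\sigma_2^2}{2P}\Big).\tag{8}$$

One formula therefore covers all three cases of Theorem 1, with error $O(1/P)$ uniformly in $\rho$. For a fixed channel with $N>0$, expanding it gives the next term:
$$C(P)=\frac12\log\frac PN-\frac{\tau\log e}{2\sqrt{NP}}+O(1/P).$$

*Proof. Left side of (7).* Assume without loss of generality that $|c_1|\le|c_2|$. If $|c_1|s\le|c_2|$, then serving receiver 1 alone shows
$$P\le(N+c_1^2)(s^2-1)\le N(s^2-1)+\tau s .$$
Otherwise $\tau>0$ and $\tau s>c_2^2$. If $P$ exceeded $N(s^2-1)+\tau s$, the Proposition would apply to some $s'>s$, contradicting $C(P)=\log s$.

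*Right side of (7).* We claim that every achievable pair satisfies
$$2^{2R_2}\big(N2^{2R_1}+c_2^2\big)\le P+\sigma_2^2.\tag{9}$$
This is the Ozarow–Leung outer bound [4], which rests on [11]. We include a proof. For $N=0$ it is (6), so let $N>0$.

Put $\tilde Y_t=X_t+W_t$ and $U_t=(M_2,\tilde Y^{t-1},G^{t-1})$. Then $U_t$ determines both receivers' past outputs, $(M_1,U_t)$ determines $X_t$, and $G_t$ is independent of $(M_1,U_t,\tilde Y_t)$. Fano's inequality and the chain rule give
$$R_1-o(1)\le\frac1nI(M_1;\tilde Y^n,G^n\mid M_2)=\frac1n\sum_t h(\tilde Y_t\mid U_t)-\frac12\log(2\pi eN),$$
$$R_2-o(1)\le\frac1nI(M_2;Y_2^n)\le\frac12\log\big(2\pi e(P+\sigma_2^2)\big)-\frac1n\sum_t h(\tilde Y_t+c_2G_t\mid U_t).$$

For $A$ independent of $G$, the entropy power inequality [13] states that $h(A+c_2G)\ge\varphi(h(A))$, where $\varphi(x)=\frac12\log(2^{2x}+2\pi ec_2^2)$. The function $\varphi$ is convex and increasing. Apply the inequality given each value of $U_t$, then use Jensen's inequality and the bound on $R_1$:
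$$\frac1n\sum_t h(\tilde Y_t+c_2G_t\mid U_t)\ge\frac12\log\big(2\pi e(N2^{2R_1}+c_2^2)\big)-o(1).$$
Substituting this in the bound on $R_2$ proves (9).

Now add (9) to the same inequality with the receivers exchanged. Since $c_1^22^{2R_1}+c_2^22^{2R_2}\ge2\tau\,2^{R_1+R_2}$, taking the supremum of $R_1+R_2$ gives the right side of (7).

*Proof of (8).* The fraction $2P/(\tau+\sqrt{\tau^2+4NP})$ is the positive root of $f(x)=P$, where $f(x)=Nx^2+\tau x$. On $x>0$, the function $f$ is increasing and satisfies $f(\lambda x)\ge\lambda f(x)$ for $\lambda\ge1$. Hence (7) implies (8). ∎

### 3.2 Any number of receivers

Consider the same model with $K\ge2$ receivers, one message per receiver, and noise covariance matrix $\Sigma$. Let $\mathbf 1$ be the all-ones vector.

**Theorem 3.** *If $\Sigma$ is positive definite, the sum capacity is $\frac12\log\big(P\,\mathbf 1^{\mathsf T}\Sigma^{-1}\mathbf 1\big)+o(1)$ as $P\to\infty$.*

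Thus the full-cooperation bound is asymptotically attained for every nonsingular covariance. The case $K=2$ is in [1], and the case $\Sigma=I$ is in [6].

*Proof. Converse.* Let $N=1/(\mathbf 1^{\mathsf T}\Sigma^{-1}\mathbf 1)$ and $w^*=N\Sigma^{-1}\mathbf 1$. The entries of $w^*$ sum to one. The variable $V=\sum_kw_k^*Z_k$ satisfies $\mathbb E[VZ_k]=\mathbb EV^2=N$, so it is independent of $Z-V\mathbf 1$. Applying (5) with $S=(Z_t-V_t\mathbf 1)_{t\le n}$ gives $C(P)\le\frac12\log(1+P/N)$.

*Splitting the noise.* Fix $w\in\mathbb R^K$ with $\sum_k w_k=1$ such that no nonempty subset of its entries sums to zero. Such vectors exist arbitrarily close to $w^*$.

Any $K-1$ homogeneous polynomials of positive degree in $K$ complex variables have a common nonzero root [14, Theorem I.7.2]. So there is a nonzero $c\in\mathbb C^K$ with
$$\sum_kw_kc_k^m=0,\qquad m=1,\dots,K-1.\tag{10}$$
The $c_k$ are distinct and nonzero. Otherwise they would take exactly $r$ distinct nonzero values $v_1,\dots,v_r$, with $1\le r<K$. The first $r$ equations of (10) would then be a nonsingular Vandermonde system forcing each subsum $\sum_{k:c_k=v_i}w_k$ to vanish.

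Treat each pair of real channel uses as one complex use, with power budget $2P$. By polynomial interpolation at the points $c_k$, the complex noise has a unique representation
$$Z_k=W+\sum_{m=1}^{K-1}c_k^mG_m,\qquad k=1,\dots,K.$$
By (10), $W=\sum_k w_kZ_k$, so $\mathbb E|W|^2=2w^{\mathsf T}\Sigma w$.

*The code.* For large $q$, put
$$a_k=c_k/q,\qquad s=\prod_k|a_k|^{-1},\qquad B(z)=\prod_k(1-z/a_k).$$
For a block of $n$ complex uses, let $Z_{k,0}$ be a message point in a bounded square grid with spacing $2^{-nR_k}$ and $\lceil2^{nR_k}\rceil^2$ points. Send the coefficients of
$$X(z)=(B(z)-1)W(z)-\sum_{m=1}^{K-1}(qz)^mG_m(z).$$
This encoder is strictly causal, and
$$Y_k(z)=B(z)W(z)+\sum_{m=1}^{K-1}\big(c_k^m-(qz)^m\big)G_m(z)$$
vanishes at $a_k$. The decoding argument of the Proposition therefore succeeds for all rates $R_k<\log(1/|a_k|)$ per real channel use. These bounds sum to $\log s$.

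*Power.* The first $K$ inputs have energy bounded in $n$. For $t>K$ we have $X_t=\sum_{j=1}^Kq^jL_j(Z_{t-j})$, where the linear forms $L_j$ do not depend on $q$, and $L_K(Z)=(-1)^KW/\prod_kc_k$. The summands are centered and independent, so
$$\mathbb E|X_t|^2=2\,w^{\mathsf T}\Sigma w\;s^2\,\big(1+O(q^{-2})\big).$$
For each fixed $w$, it follows that $C(P)\ge\frac12\log\big(P/(w^{\mathsf T}\Sigma w)\big)-o(1)$. Finally let $w\to w^*$, so that $w^{\mathsf T}\Sigma w\to N$. ∎
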